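\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Om}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\title{A weighted inequality and a supercritical boundedness criterion\\ for the Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a weighted inequality of Pohozaev type and use it to study the fully parabolic Keller-Segel system
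\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-v+u
\]
in smooth bounded domains $\Om\subset\R^N$, $N\ge3$. Cao showed that solutions are global and bounded if $u^{N/2}$ is bounded in $L^1$ and equi-integrable. We show that a bound for the supercritical quantity $\io u^{N/2}\ln^{-\theta}(e+u)$ is enough. For $N=3,4$ every $\theta<1$ is admissible, while the resulting uniform estimate is false for $\theta>1$. For $N\ge5$ we obtain an explicit positive range of $\theta$. Among solutions bounded in weak $L^{N/2}$, we find the exact Orlicz threshold for this estimate in all dimensions $N\geq3$.

\smallskip\noindent
{\bf Math Subject Classification (2020):} 35K55, 35B44, 35B45, 92C17
\end{abstract}

\section{Introduction}
Keller and Segel \cite{KS} described a population of density $u$, attracted by a signal $v$ which it produces itself, by the system
\begin{equation}\label{eq:system}
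\left\{
\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v), & (x,t)\in\Om\times(0,T),\\[3pt]
v_t=\Delta v-v+u, & (x,t)\in\Om\times(0,T),\\[3pt]
\pa_\nu u=\pa_\nu v=0, & (x,t)\in\pa\Om\times(0,T),\\[3pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om.
\end{array}
\right.
\end{equation}
In this paper $\Om\subset\R^N$ is a bounded domain with smooth boundary, the data $u_0\in C^0(\overline\Om)\setminus\{0\}$ and $v_0\in W^{1,\infty}(\Om)$ are nonnegative, and $(u,v)$ is the classical solution with maximal existence time $\Tm\in(0,\infty]$. We write $u(t)=u(\cdot,t)$.

Solutions of \eqref{eq:system} may blow up, in the plane \cite{HV} and, with arbitrarily small mass, in higher dimensions \cite{W13}. Blow up is excluded by a bound for $u$ in $L^p(\Om)$ with $p>\frac N2$ \cite[Lemma 3.2]{BBTW}. The exponent $\frac N2$ is critical, because $\int u^{N/2}$ is invariant under the scaling $u\mapsto r^2u(rx,r^2t)$. At this exponent the following is known.

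\begin{proposition}[Cao \cite{Cao}]\label{prop:cao}
Let $N\ge2$. If $\{u^{N/2}(t)\}_{t\in(0,\Tm)}$ is bounded in $L^1(\Om)$ and equi-integrable, then $(u,v)$ is global and bounded.
\end{proposition}

In other words, it suffices to bound $\io f(u)$ for some $f$ with $f(s)/s^{N/2}\to\infty$ as $s\to\infty$. For $N=2$ this growth condition cannot be dropped, since the mass is conserved. Our main result says that for $N\ge3$ the quotient $f(s)/s^{N/2}$ may even tend to zero. We put
\[
\kappa_N:=\begin{cases}0,&N=3,4,\\ 60N^2,&N\ge5,\end{cases}
\qquad
\theta_N:=\Big(1+\frac{2\kappa_N}N\Big)^{-1}=\begin{cases}1,&N=3,4,\\ \frac1{1+120N},&N\ge5.\end{cases}
\]

\begin{thm}\label{thm:bdd}
Let $N\ge3$ and $0\le\theta<\theta_N$. If
\begin{equation}\label{eq:hyp}
\io\frac{u^{N/2}(t)}{\ln^\theta(e+u(t))}\le M\qquad\mbox{for all }t\in(0,\Tm),
\end{equation}
then $(u,v)$ is global and bounded. Moreover, $\|u(t)\|_{L^\infty(\Om)}\le C$ for all $t\ge1$, where $C$ depends only on $\Om$, $\theta$, $M$ and an upper bound for $\io v_0$.
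\end{thm}

For $\theta>0$, condition \eqref{eq:hyp} does not control $u$ in any scale invariant Lebesgue or Lorentz space. The theorem comes from an estimate valid for all solutions. It states that below its maximum, the distribution of values of $u(t)$ has no long gaps. For $1\le p\le\frac N2$ we use the critical Morrey norms
\[
\|\varphi\|_{\cM^p}:=\sup_{x\in\overline\Om,\ s>0}s^{2-\frac Np}\|\varphi\|_{L^p(B_s(x))},
\]
where balls are always intersected with the domain, and we set
\[
A(t):=2+\sup_{t/2\le s\le t}\|u(s)\|_{\cM^1},\qquad
H(t):=A(t)+\sup_{t/2\le s\le t}\|u(s)\|_{\cM^p}+\frac1t+\io(u_0+v_0).
\]

\begin{thm}\label{thm:gap}
Let $N\ge3$, $p\in(1,\frac N2]$ and $\eta>0$. There are $c,C,\ell>0$, depending only on $\Om$, $p$ and $\eta$, such that for all $t\in(0,\Tm)$ and $\lambda\ge1$, with $A=A(t)$ and $H=H(t)$,
\begin{equation}\label{eq:gap}
\int_{\{\lambda<u(t)\le H^\ell\lambda\}}u^{N/2}(t)\ge cA^{-\kappa_N}H^{-\eta}\qquad\mbox{whenever }\|u(t)\|_{L^\infty(\Om)}>H^\ell\lambda.
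\end{equation}
Furthermore,
\begin{equation}\label{eq:log}
\ln\big(e+\|u(t)\|_{L^\infty(\Om)}\big)\le CA^{\kappa_N}H^\eta\Big(1+\io u^{N/2}(t)\Big).
\end{equation}
\end{thm}

If $H$ stays bounded, nothing is lost in these estimates, whatever the dimension.

\begin{cor}\label{cor:orlicz}
Let $N\ge3$, $p\in(1,\frac N2]$, and let $g:[0,\infty)\to(0,\infty)$ be nonincreasing with $\int_1^\infty g(s)\frac{ds}s=\infty$. If
\[
\|u(t)\|_{\cM^p}+\io u^{N/2}(t)\,g(u(t))\le M\qquad\mbox{for all }t\in(0,\Tm),
\]
then the conclusions of Theorem \ref{thm:bdd} hold, with $C$ depending on $p$ and $g$ instead of $\theta$.
\end{cor}

The weak space $L^{N/2,\infty}(\Om)$ embeds into $\cM^p$ for $p<\frac N2$. Taking $g(s)=1/\ln(e+s)$ and using H\"older's inequality over dyadic levels of $u$, we see in particular that a bound in any Lorentz space $L^{N/2,q}(\Om)$ with $q<\infty$ prevents blow up.

Steady states show how far such results can go. Much finer information on the family in the next statement is contained in \cite{BCF}; the appendix gives a short proof of what we need.

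\begin{proposition}\label{prop:steady}
Let $N\ge3$ and let $\Om$ be a ball centered at $0$. There are $C>0$ and positive classical steady states $(u_j,v_j)$ of \eqref{eq:system} such that $u_j\le C|x|^{-2}$, $\io v_j\le C$ and $u_j(0)\to\infty$.
\end{proposition}

These steady states are bounded in $L^{N/2,\infty}(\Om)$, and $\io u_j^{N/2}g(u_j)$ is bounded for every nonincreasing $g$ with $\int_1^\infty g(s)\frac{ds}s<\infty$. Hence the uniform estimate in Theorem \ref{thm:bdd} fails for all $\theta>1$, and the condition on $g$ in Corollary \ref{cor:orlicz} is necessary for the uniform estimate stated there.

One would like to remove the Morrey bound from Corollary \ref{cor:orlicz}, and we do not achieve this. The endpoint $\theta=1$ for $N=3,4$ remains open, as does the range $\theta_N\le\theta\le1$ for $N\ge5$, where we have not optimized $\theta_N$. Also, the optimality just described concerns the uniform estimate: we do not construct an individual unbounded solution satisfying \eqref{eq:hyp}.

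Our last result describes blow up in finite time.

\begin{thm}\label{thm:blowup}
Let $N\ge3$ and $T:=\Tm<\infty$. Then
\[
\limsup_{t\nearrow T}\frac{\io u^{N/2}(t)}{|\ln(T-t)|^\theta}=\infty\qquad\mbox{for all }\theta\in(0,\theta_N).
\]
If $u$ is bounded in $\cM^p$ for some $p\in(1,\frac N2]$, then $\liminf_{t\nearrow T}|\ln(T-t)|^{-1}\io u^{N/2}(t)>0$.
\end{thm}

Several ideas in the proofs have a history. Counting the contributions of many scales to a critical norm at one time is due to Tao \cite{Tao} for the Navier-Stokes equations, and Barker and Prange \cite{BP} turned such bounds into slightly supercritical Orlicz criteria. For the supercritical heat equation see \cite{MT,BMT}. The free energy of \eqref{eq:system} was used in \cite{NSY}, and its localizations in the planar case in \cite{NSS,HW}. Winkler \cite{W10,W13} used Pohozaev's identity for steady states, and estimated the energy by its dissipation for radial solutions. The multiplier in Section \ref{sec:ineq} is of the type introduced by Morawetz \cite{Mor}. That $|x|^{-2}$ is a blow up profile is known for radially decreasing solutions of the parabolic-elliptic system \cite{SW}.

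\section{A weighted inequality}\label{sec:ineq}
From now on $N\ge3$. For $x_0\in\overline\Om$ and $r\in(0,1]$ let $\Om_r:=(\Om-x_0)/r$. The aim of this section is to bound the signal near a point by the local dissipation of the free energy, with a constant that does not depend on the size of the density.

We fix $\beta\in(0,1)$ and $\alpha:=N-2-\beta$. Constants in this section depend only on $\Om$ and $\beta$. Given $y\in\overline{\Om_r}$ we write
\[
\varrho:=|x-y|,\qquad w:=\varrho^{-\alpha},\qquad k:=\varrho^{-(N-4)_+},\qquad\mbox{so that}\quad\max\{1,\varrho^2w\}\le k\le w\quad\mbox{in }B_1(y).
\]

\begin{lem}\label{lem:field}
There is $r_\beta>0$ such that for $r\le r_\beta$, $y\in\overline{\Om_r}$ and $\gamma\in\{\alpha,\alpha+2\}$ there is a smooth vector field $\Psi_\gamma$ on $\overline{B_1(y)}\setminus\{y\}$, tangential on $\pa\Om_r$, with
\[
|\Psi_\gamma|\le C\max\{1,\varrho^{1-\gamma}\},\qquad c\varrho^{-\gamma}\le\dv\Psi_\gamma\le C\varrho^{-\gamma},\qquad
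\tfrac12|\xi|^2\dv\Psi_\alpha-\xi\cdot D\Psi_\alpha\xi\ge cw|\xi|^2\quad(\xi\in\R^N).
\]
\end{lem}

\begin{proof}
The field $\Psi(x)=x|x|^{-\gamma}$ satisfies $\dv\Psi=(N-\gamma)|x|^{-\gamma}$ and
\[
\tfrac12|\xi|^2\dv\Psi-\xi\cdot D\Psi\xi=\tfrac{N-2-\gamma}2|x|^{-\gamma}|\xi|^2+\gamma|x|^{-\gamma-2}(x\cdot\xi)^2.
\]
If $\operatorname{dist}(y,\pa\Om_r)>1$, we take $\Psi_\gamma=\Psi(\cdot-y)$. Otherwise, after a rotation, $\Om_r$ is given near $y$ by $x_N>\psi(x')$ with $|\nabla\psi|+|D^2\psi|\le Cr$. Let $\Phi(x)=(x',x_N-\psi(x'))$, let $y^+=\Phi(y)$, and let $y^-$ be the mirror image of $y^+$ in $\{x_N=0\}$. The field $\Psi^*=\Psi(\cdot-y^+)+\Psi(\cdot-y^-)$ is tangential on $\{x_N=0\}$, so $\Psi_\gamma:=(D\Phi)^{-1}\Psi^*\circ\Phi$ is tangential on $\pa\Om_r$. Since $c\varrho\le|\Phi(x)-y^+|\le|\Phi(x)-y^-|\le C$, we obtain the bound for $|\Psi_\gamma|$, and $D\Psi_\gamma=D\Psi^*\circ\Phi+O(r\varrho^{-\gamma})$. The remaining claims follow for small $r$.
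\end{proof}

\begin{lem}\label{lem:ineq}
Let $r\le r_\beta$ and $y\in\overline{\Om_r}$. Let $0<u\in C^1(\overline{\Om_r})$, let $0\le V\in C^2(\overline{\Om_r})$ with $\pa_\nu V=0$, and let $\mathbf q$ be a continuous vector field with $|\mathbf q|\le E$. Then
\begin{equation}\label{eq:ineq}
\int_{B_{1/2}(y)}\frac{V^2}{|x-y|^{N-\beta}}\,dx\le C(E^2+J),
\end{equation}
where
\[
J:=\int_{B_1(y)}\Big\{\big(u|\nabla\ln u-\nabla V-\mathbf q|^2+(\Delta V+u)^2\big)k+u+V^2+|\nabla V|^2\Big\}.
\]
\end{lem}

\begin{proof}
Let $\zeta$ be a smooth cut-off function with values in $[0,1]$, equal to $1$ for $\varrho\le\frac12$ and supported in $\{\varrho<1\}$. Put $f:=\Delta V+u$ and
\[
U:=\int uw\zeta^2,\qquad W:=\int|\nabla V|^2w\zeta^2,\qquad I:=\int V^2\varrho^{-2}w\zeta^2.
\]
As $\alpha+2<N$, the point $y$ does not contribute in the integrations by parts below. Note that $|\Psi_\alpha|\le Cw$ and $|\Psi_\alpha|^2\le Ckw$. Integrating $\psi^2\dv\Psi_\gamma$ by parts, we obtain the Hardy inequalities
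\begin{equation}\label{eq:hardy}
\int\psi^2\varrho^{-2}w\le C\int|\nabla\psi|^2w,\qquad\int\psi^2w\le C\int|\nabla\psi|^2k
\end{equation}
for $\psi\in C^1(\overline{\Om_r})$ supported in $\{\varrho<1\}$. In particular $I\le C(W+J)$, so it suffices to show that $W\le C(E^2+J)$.

For every tangential field $\Psi$, inserting $u=f-\Delta V$ and integrating by parts twice gives
\begin{equation}\label{eq:poho}
\int u\nabla V\cdot\Psi=\int f\nabla V\cdot\Psi+\int\Big(\nabla V\cdot D\Psi\nabla V-\frac12|\nabla V|^2\dv\Psi\Big).
\end{equation}
We take $\Psi=\zeta^2\Psi_\alpha$ and write the left side as $-\int u\dv\Psi-\int u(\nabla\ln u-\nabla V)\cdot\Psi$. Lemma \ref{lem:field} and the Cauchy-Schwarz inequality yield
\[
cW\le CU+CEU+C\sqrt{UJ}+C\sqrt{WJ}+CJ.
\]
Next we test $u=f-\Delta V$ with $w\zeta^2$ and with $Vw\zeta^2$. Since $\varrho^{-2}w$ is integrable and $\varrho^2w\le k$, we get
\begin{equation}\label{eq:UW}
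U\le C\sqrt{W+J},\qquad\int uVw\zeta^2\le C(W+I+J)\le C(W+J).
\end{equation}
Using the first of these to estimate $EU$, we arrive at
\begin{equation}\label{eq:W}
W\le C(U+E^2+J).
\end{equation}
If $E\ge1$, then \eqref{eq:UW} and Young's inequality allow us to absorb $U$, and the proof is complete.

Let $E\le1$. By \eqref{eq:UW} and \eqref{eq:W}, $\int uVw\zeta^2\le C_1(U+E^2+J)$. So the set $\{V\ge2C_1\}$ contributes at most $\frac12(U+E^2+J)$ to $U$, and therefore
\[
U\le2e^{2C_1}\int ue^{-V}w\zeta^2+E^2+J.
\]
The second inequality in \eqref{eq:hardy} with $\psi=\zeta\sqrt{ue^{-V}}$, together with $V\ge0$ and $k\le w$, bounds the last integral by $C(J+E^2U)$. Finally $E^2U\le CE\sqrt{W+J}$ by \eqref{eq:UW}. Inserting this into \eqref{eq:W} gives $W\le C(E^2+J)$.
\end{proof}

\section{Preliminaries for the Keller-Segel model}\label{sec:pre}
We recall the local theory from \cite[Lemmas 3.1 and 3.2]{BBTW}, supplemented by the strong maximum principle and parabolic regularity.

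\begin{lem}\label{lem:local}
Problem \eqref{eq:system} has a unique maximal classical solution. It is continuous in $\overline\Om\times[0,\Tm)$, and positive and smooth in $\overline\Om\times(0,\Tm)$. It satisfies $\io u(t)=\io u_0$ and $\io v(t)\le\io(u_0+v_0)$. If $u$ is bounded, then $\Tm=\infty$ and $v$ is bounded in $W^{1,\infty}(\Om)$.
\end{lem}

Let $P_\sigma$ be the Neumann heat semigroup and $G$ its kernel, which is symmetric and has integral one. We use the classical bounds \cite{EI,Mora}
\begin{equation}\label{eq:kernel}
|\nabla_x^jG(x,y,\sigma)|\le C\sigma^{-\frac{N+j}2}e^{-c|x-y|^2/\sigma},\qquad j=0,1,2,\quad0<\sigma\le2.
\end{equation}
By scaling they hold with the same constants in every $\Om_r$. They imply $G(x,x,\sigma)=\int G(x,y,\frac\sigma2)^2dy\ge c\sigma^{-N/2}$, and by the case $j=1$ such a lower bound persists for $|x-y|\le c\sqrt\sigma$. For $\varphi\ge0$ we write
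\[
[\varphi]_s:=s^{2-N}\sup_x\int_{B_s(x)}\varphi.
\]
Covering by balls, we find for $s\le S$ that
\begin{equation}\label{eq:doubling}
[\varphi]_s\le(S/s)^{N-2}[\varphi]_S,\qquad[\varphi]_S\le C(S/s)^2[\varphi]_s,
\end{equation}
and for $s^2\le2$ that
\begin{equation}\label{eq:heat}
s^{2+j}\|\nabla^jP_{s^2}\varphi\|_\infty\le C[\varphi]_s\quad(j=0,1,2),\qquad[\varphi]_s\le Cs^2\|P_{s^2}\varphi\|_\infty.
\end{equation}
The weight $\phi(x)=e^{-|x|/R}$ with $R\ge1$ satisfies $\phi(y)\le e^{|x-y|}\phi(x)$. In the same way we therefore get
\begin{equation}\label{eq:weight}
\int\phi P_{s^2}\varphi\le C\int\phi\varphi,\qquad P_{s^2}(\phi\varphi)\le Cs^{-2}[\varphi]_s\,\phi,\qquad\int\phi\varphi\le CR^{N-2}[\varphi]_R.
\end{equation}

We now fix $p\in(1,\frac N2]$ and $t_0\in(0,\Tm)$, and abbreviate $A=A(t_0)$, $H=H(t_0)$ and $r_*:=H^{-2}$. Then $t_0-2r_*^2\ge t_0/2$. For $t_1\in[t_0-r_*^2,t_0]$, $0<r\le r_*$ and $R\ge1$ we define
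\[
b(r):=\sup_{t_1-r^2\le t\le t_1}[u(t)]_r,\qquad
\cT(r,R):=H^{2N+5}(Rr)^{1/2}+\sup_{r\le S\le r_*}\min\Big\{1,\Big(\frac{Rr}S\Big)^{1/2}\Big\}\,b(S).
\]
Thus $b(r)\le A$ measures the concentration at scale $r$ shortly before $t_1$, and $\cT(r,R)\geq b(r)$ also accounts for the larger scales.

To \emph{rescale at} $(x_0,t_1,r)$ means to replace $u$ and $v$ by $r^2u(x_0+rx,t_1+r^2t)$ and $v(x_0+rx,t_1+r^2t)$, without changing their names. The Morrey norms of $u$ are unchanged, and the second equation becomes $v_t=\Delta v-r^2v+u$ in $\Om_r$. For $t\in[-1,0]$ we then split
\[
v=V+h,\qquad V(t):=\int_0^{t+1}e^{-r^2\sigma}P_\sigma u(t-\sigma)\,d\sigma,
\]
so that $V\ge0$, $\pa_\nu V=0$ and $V_t=\Delta V-r^2V+u$. We also put $\tilde h(x,t):=h(x,t)-h(0,t)$.

\begin{lem}\label{lem:h}
Let $R\ge1$ and $Rr\le1$. In the rescaled variables, for $t\in[-\frac12,0]$,
\[
|\nabla h|+|h_t|\le C\cT(r,R),\qquad|\tilde h|\le C\cT(r,R)\Big(\ln(2R)+\frac{|x|}R\Big).
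\]
\end{lem}

\begin{proof}
In the original variables, with $\sigma(S):=S^2-(t_1-t)\in[\frac12S^2,S^2]$, Duhamel's formula reads $h=h_*+\int_r^{r_*}h_S\frac{dS}S$, where
\[
h_*=e^{-\sigma(r_*)}P_{\sigma(r_*)}v(t_1-r_*^2),\qquad h_S=2S^2e^{-\sigma(S)}P_{\sigma(S)}u(t_1-S^2).
\]
For $j\le2$ we have $|\nabla^jh_*|\le CHr_*^{-N-2}=CH^{2N+5}$ and $|\nabla^jh_S|\le CS^{-j}b(S)$. Moreover $b(S)\le\cT(r,R)\max\{1,(S/Rr)^{1/2}\}$. Integrating in $S$ and using $h_t=\Delta h-h$ gives the first claim. For the second we use the bound for $|h_S|$ when $S\le Rr$, and the gradient bounds for $h_*$ and for $S>Rr$. Here we use that the intrinsic and Euclidean distances in $\Om$ are comparable.
\end{proof}

\section{Proof of Theorems \ref{thm:bdd} and \ref{thm:gap}}\label{sec:proof}
The key step is Lemma \ref{lem:reg}: if $u$ is not concentrated at the single time $t_0$ on a sufficiently long range of scales, then it is not concentrated at any smaller scale. A local energy estimate first carries the smallness backward in time (Lemma \ref{lem:back}). Lemma \ref{lem:ineq} then shows that it improves as the scale decreases (Lemma \ref{lem:decay}).

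Throughout this section $K\ge1$ is fixed, and $\ep\in(0,1)$ satisfies
\[
H\le\ep^{-K}.
\]
Unless stated otherwise, constants depend only on $\Om$, $p$ and $K$, and ``$\ep$ small'' means that $\ep$ lies below such a constant. We write $X\lap Y$ if for every $\delta>0$ there is $\ep_0=\ep_0(\Om,p,K,\delta)>0$ such that $X\le\ep^{-\delta}Y$ whenever $\ep\le\ep_0$. Constants and powers of $\ln\frac1\ep$ are absorbed in this notation.

In the next two lemmas we rescale at $(x_0,t_1,r)$, use the weight $\phi=e^{-|x|/R}$, and assume that $R$, $E$ and $m$ satisfy
\begin{equation}\label{eq:standing}
1\le R\le\ep^{-K},\quad Rr\le\ep,\quad\max\{\ep^K,\cT(r,R)\}\le E\le2A,\quad m\ge\max\Big\{\ep^K,\sup_{-1\le t\le0}\int u\phi\Big\}.
\end{equation}
We put $L_0:=(N+7)K\frac p{p-1}$ and
\[
z:=\ln u-V-\tilde h,\qquad D(t):=\int(u|\nabla z|^2+V_t^2)\phi,\qquad
\Sigma:=\begin{cases}E,&N\le4,\\ AE^{\frac2{N-2}},&N\ge5.\end{cases}
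\]
Note that $u_t=\nabla\cdot(u\nabla z)$, $\pa_\nu z=0$, and $\ep^K\le\Sigma\le2A^2$.

\begin{lem}\label{lem:slice}
Assume \eqref{eq:standing}. For $t\in[-\frac12,0]$ we have
\begin{gather}
\int u\ln^2u\,\phi\lap m,\qquad\int u\tilde h^2\phi\lap E^2m,\label{eq:s1}\\
\int V^2\phi\lap\Sigma m,\qquad\int uV^2\phi\lap A^2m,\label{eq:s2}\\
\int uV^2\phi\lap E^2m+\Sigma\Big(m+D+\int(V^2+|\nabla V|^2)\phi\Big).\label{eq:s3}
\end{gather}
At $t=0$ we also have
\begin{equation}\label{eq:s4}
\int uV\phi\lap\Theta m,\qquad\mbox{where }\ \Theta:=1+\sup_{\ep^{L_0}\le s\le1}[u(0)]_s.
\end{equation}
\end{lem}

\begin{proof}
\emph{Proof of \eqref{eq:s1}.} Let $K'$ be a large constant. Where $\ep^{K'}\le u\le\ep^{-K'}$ we have $\ln^2u\lap1$. Elsewhere $u\ln^2u\le C\ep^{K'/2}+C\ep^{K'(p-1)/2}u^p$. Since $\int(1+u^p)\phi\le CR^NH^p$, this part contributes at most $\ep^K\le m$. Similarly, Lemma \ref{lem:h} gives $|\tilde h|\lap E$ for $|x|\le K'R\ln\frac1\ep$, and the remaining region contributes at most $E^2\ep^K$ because of the decay of $\phi$.

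\emph{Removal of very small scales.} Let $\sigma_0:=\ep^{2L_0}$, $\hat V:=P_{\sigma_0}V$ and $q:=\frac{2p}{p-1}$. Interpolating between the local $L^1$ and $L^\infty$ bounds supplied by \eqref{eq:kernel} and \eqref{eq:heat}, we find that
\[
\|P_\sigma u\|_{L^q(B_1(y))}+\sigma\|\pa_\sigma P_\sigma u\|_{L^q(B_1(y))}\le CH\sigma^{-1+1/q}\qquad\mbox{for all }y\mbox{ and }\sigma\le2.
\]
Hence $\|V\|_{L^q(B_1(y))}\le CH$ and
\[
\|V-\hat V\|_{L^q(B_1(y))}\le CH\int_0^1\sigma^{-1+1/q}\min\{1,\sigma_0/\sigma\}\,d\sigma\le CH\sigma_0^{1/q}.
\]
By H\"older's inequality on unit balls and the choice of $L_0$, for small $\ep$,
\begin{equation}\label{eq:negl}
\int u(V-\hat V)^2\phi\le CR^NH^3\sigma_0^{2/q}\le\ep^{3K}\le\min\{m,E^2m\}.
\end{equation}

\emph{Proof of \eqref{eq:s2}.} We claim that for $t\in[-1,0]$ and all $x$,
\begin{equation}\label{eq:Sigma}
\int_{B_1(x)}u(y,t)|x-y|^{-(N-4)_+}\,dy\le C\Sigma.
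\end{equation}
For $N\le4$ this is just $[u]_1\le E$. For $N\ge5$ the left side is at most $C\sum s^2\min\{A,Es^{2-N}\}$, summed over dyadic $s\le1$, and we split this sum at $s=\min\{1,E^{1/(N-2)}\}$.

By \eqref{eq:heat} and \eqref{eq:Sigma}, $\|P_\sigma u\|_\infty\le C\min\{\Sigma\sigma^{-2},A\sigma^{-1}\}$. Minkowski's inequality and \eqref{eq:weight} give
\[
\Big(\int V^2\phi\Big)^{1/2}\le C\sqrt m\int_0^1\min\{\Sigma\sigma^{-2},A\sigma^{-1}\}^{1/2}d\sigma\lap\sqrt{\Sigma m}.
\]
The second estimate follows from \eqref{eq:negl} and $\hat V\le CA\int_0^1(\sigma+\sigma_0)^{-1}d\sigma\lap A$.

\emph{Proof of \eqref{eq:s3}.} Let $\beta\in(0,1)$; in this paragraph constants and the smallness of $\ep$ may depend on $\beta$. We have $\hat V^2\le P_{\sigma_0}(V^2)$ and $G(x,y,\sigma_0)\le C\sigma_0^{-\beta/2}|x-y|^{\beta-N}$. The region $|x-y|\ge\frac12$ contributes at most $CH^2\sigma_0^{-N/2}e^{-c/\sigma_0}\le E^2$ to $P_{\sigma_0}(V^2)(y)$. Since $r\le\ep$, Lemma \ref{lem:ineq} applies with $\mathbf q=\nabla h$ and $\Delta V+u=V_t+r^2V$. It yields
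\[
\hat V^2(y)\le C\ep^{-L_0\beta}\Big(E^2+\int_{B_1(y)}\big(u|\nabla z|^2+V_t^2+u+V^2+|\nabla V|^2\big)|x-y|^{-(N-4)_+}dx\Big).
\]
We multiply by $u(y)\phi(y)$, integrate in $y$, and use \eqref{eq:Sigma} and \eqref{eq:negl}. As $\beta$ is arbitrary, \eqref{eq:s3} follows.

\emph{Proof of \eqref{eq:s4}.} By the symmetry of $P_\sigma$, \eqref{eq:weight} and \eqref{eq:doubling},
\[
\int u(0)\hat V(0)\phi\le\int_0^1\!\!\int u(-\sigma)P_{\sigma+\sigma_0}(u(0)\phi)\,dx\,d\sigma\le C\Theta m\int_0^1\frac{d\sigma}{\sigma+\sigma_0}\lap\Theta m.
\]
The contribution of $V-\hat V$ is at most $m$ by \eqref{eq:negl}.
\end{proof}

With $\chi(t):=t+\frac12$ we introduce
\[
X:=\int_{-1/2}^0\chi^2D\,dt,\qquad Y:=\int_{-1/2}^0\chi^2\int uV^2\phi,\qquad Z:=\int_{-1/2}^0\chi^2\int|\nabla V|^2\phi.
\]

\begin{lem}\label{lem:energy}
Assume \eqref{eq:standing}. Then
\begin{equation}\label{eq:YZ}
Z\lap\sqrt{mY}+\Sigma m,\qquad Y\lap(E^2+\Sigma+\Sigma^2)m+\Sigma X,
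\end{equation}
and $X\lap A^2m$. If in addition
\begin{equation}\label{eq:low}
N\le4,\qquad E\le\ep^{1/4}R^2,\qquad[u(0)]_s\le1\quad\mbox{for all }s\in[\ep^{L_0},1],
\end{equation}
then $X\lap(1+E)m$.
\end{lem}

\begin{proof}
Testing the equation for $V$ with $V\phi$ and using $|\nabla\phi|\le\phi$ gives
\begin{equation}\label{eq:Ven}
\frac d{dt}\int V^2\phi+\int(|\nabla V|^2+2r^2V^2)\phi\le2\int uV\phi+\int V^2\phi.
\end{equation}
We multiply by $\chi^2$, integrate, and use \eqref{eq:s2}. This proves the estimate for $Z$. Inserting it into \eqref{eq:s3}, we get $Y\lap(E^2+\Sigma+\Sigma^2)m+\Sigma X+\Sigma\sqrt{mY}$, and Young's inequality completes the proof of \eqref{eq:YZ}.

Now consider the localized free energy
\[
\cF(t):=\int\Big(u(z-1)+\frac12|\nabla V|^2+\frac{r^2}2V^2\Big)\phi.
\]
We have $(u(z-1))_t=zu_t-uV_t-u\tilde h_t$ and $-\Delta V+r^2V=u-V_t$. Integration by parts therefore yields
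\[
\cF'=-D-\int(uz\nabla z+V_t\nabla V)\cdot\nabla\phi-\int u\tilde h_t\phi
\le-\frac D2+\frac1{2R^2}\int(uz^2+|\nabla V|^2)\phi+CEm.
\]
Multiplying by $\chi^2$, integrating and using \eqref{eq:s1}, we obtain
\[
\frac X2+\frac{\cF(0)}4-2\int_{-1/2}^0\chi\cF\,dt\lap Em+R^{-2}\big((1+E^2)m+Y+Z\big).
\]
By \eqref{eq:s1} and \eqref{eq:s4},
\[
-\cF(0)\le\int u(1+|\ln u|+|\tilde h|+V)\phi\Big|_{t=0}\lap(\Theta+E)m.
\]
By \eqref{eq:Ven},
\[
\cF\le\int u(|\ln u|+|\tilde h|)\phi+\frac12\int V^2\phi-\frac12\frac d{dt}\int V^2\phi,
\]
so that $\int\chi\cF\,dt\lap(1+E+\Sigma)m$ after an integration by parts in time. Since $Z\lap m+Y+\Sigma m$, we conclude that
\[
X\lap(\Theta+E+\Sigma)m+R^{-2}(E^2m+Y).
\]
In general $\Theta,E\le2A$, $\Sigma\le2A^2$ and $Y\lap A^2m$, which gives $X\lap A^2m$. Under \eqref{eq:low} we have $\Theta\le2$ and $\Sigma=E$. Then \eqref{eq:YZ} gives $X\lap(1+E)m+\ep^{1/4}X$, and the last term can be absorbed.
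\end{proof}

The dissipation limits how far mass can travel. This is used next.

\begin{lem}\label{lem:back}
There is a constant $L_1$ with the following property. Let $\ep$ be small, $t_1=t_0$ and $r\le\ep^{L_1}r_*$, and suppose that $[u(t_0)]_s\le\ep$ for all $s\in[\ep^{L_1}r,\ep^{-L_1}r]$.
\begin{itemize}
\item[(a)] If $N\le4$, then $b(r)\le\ep^{1/2}(1+\bar b)$, where $\bar b:=\sup\{b(S):r\le S\le\ep^{-L_1}r\}$.
\item[(b)] If $A\le\ep^{-\frac1{4N}}$, then $b(r)\le\ep^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
We choose
\begin{align*}
E&:=2+\bar b,&R&:=(\ep^{-1/3}E)^{1/2},&\Gamma&:=1+E&&\mbox{in case (a)},\\
E&:=2A,&R&:=\ep^{-\frac1{2N}},&\Gamma&:=A^2&&\mbox{in case (b)}.
\end{align*}
In both cases $\Gamma R^{-2}\le2\ep^{\frac1{2N}}$ and $R\le\ep^{-K}$. If $L_1\ge L_0$ is large, then $Rr\le\ep$ and $\cT(r,R)\le E$. Indeed, the first term of $\cT(r,R)$ and the contribution of the scales $S>\ep^{-L_1}r$ are both at most $1$.

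Fix $x_0\in\overline\Om$ and an integer $n\ge3N(K+1)$. For $0\le j\le n$ put $r_j:=2^{n-j}r$, $R_j:=2^{j-n}R$ and
\[
M_j:=r^{2-N}\sup_{t_0-r_j^2\le t\le t_0}\io u(x,t)e^{-|x-x_0|/(Rr)}\,dx.
\]
We rescale at $(x_0,t_0,r_j)$. Since $R_jr_j=Rr$, we have $\cT(r_j,R_j)\le\cT(r,R)$. So \eqref{eq:standing} holds for $r_j$, $R_j$, $E$ and $m=M_j+\ep$, and in case (a) so does \eqref{eq:low}. Lemma \ref{lem:energy} gives $X\lap\Gamma m$. From
\[
\Big|\frac d{dt}\int u\phi\Big|=\Big|\int u\nabla z\cdot\nabla\phi\Big|\le\frac1{R_j}\Big(D\int u\phi\Big)^{1/2}
\]
we infer that $\int u(t)\phi\le2\int u(0)\phi+2R_j^{-2}X$ for $t\in[-\frac14,0]$. By \eqref{eq:weight} and the hypothesis at $s=Rr$, $\int u(0)\phi\le C\ep R^{N-2}$. Hence, for $j<n$,
\[
M_{j+1}\le C\ep R^{N-2}+\ep^{\frac1{3N}}(M_j+\ep).
\]
As $M_0\le C\ep^{-K}R^{N-2}$, the choice of $n$ yields $M_n\le C\ep R^{N-2}$. Since $x_0$ was arbitrary, $b(r)\le C\ep R^{N-2}$. In case (a) this is at most $C\ep R^2=C\ep^{2/3}(2+\bar b)$, and in case (b) it equals $C\ep^{\frac12+\frac1N}$.
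\end{proof}

\begin{lem}\label{lem:decay}
Let $\ep$ be small and $\cT(r,1)\le\ep$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $N\le4$ and $[u(t_1)]_s\le1$ for all $s\in[\ep^{L_0}r,r]$;
\item[(b)] $A\le\ep^{-\frac1{20N}}$.
\end{itemize}
Then, with $\omega:=\ep^{\frac1{8N^2}}$,
\[
\cT(sr,1)\le C\ep\quad\mbox{for all }s\in[\omega,1],\qquad\cT(\omega r,1)\le\ep^{1+\frac1{17N^2}}.
\]
\end{lem}

\begin{proof}
We rescale at $(x_0,t_1,r)$ with arbitrary $x_0$. Then \eqref{eq:standing} holds with $R=1$, $E=\ep$ and $m=C\ep$. In both cases $\Sigma\le\ep^{\frac3{2N}}$, and Lemma \ref{lem:energy} gives successively
\[
X\lap\ep^{1-\frac1{10N}},\qquad Y\lap\ep^{1+\frac7{5N}},\qquad Z\lap\ep^{1+\frac7{10N}}.
\]
Let $f:=\Delta V+u=V_t+r^2V$. By \eqref{eq:s2}, Lemma \ref{lem:h} and the Cauchy-Schwarz inequality,
\[
\mathcal N:=\int_{-1/4}^0\int\big(u|\nabla h|+|f||\nabla V|+|\nabla V|^2\big)\phi\lap\ep^2+\sqrt{(X+\Sigma m)Z}+Z\lap\ep^{1+\frac3{10N}}.
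\]
Thus $\mathcal N\le\ep^{1+\frac1{4N}}$ for small $\ep$.

Let $s\in[\omega,\frac12]$ and $t'\in[-s^2,0]$, and put $\psi(x,t):=G(x,0,s^2+t'-t)$ for $t\in[-\frac14,t']$. The field $\nabla\psi$ is tangential. By \eqref{eq:kernel}, $|\nabla\psi|+|D^2\psi|\le Cs^{-N-2}\phi$ and $\psi(\cdot,-\frac14)\le C\phi$. We have $\frac d{dt}\int u\psi=\int u(\nabla h+\nabla V)\cdot\nabla\psi$, and we rewrite the term containing $\nabla V$ by means of \eqref{eq:poho}. Integration in time gives
\[
\big(P_{s^2}u(t')\big)(0)\le C\ep+Cs^{-N-2}\mathcal N.
\]
Since $x_0$ and $t'$ were arbitrary, \eqref{eq:heat} shows that
\[
b(sr)\le C\ep s^2+C\ep^{1+\frac1{8N}}.
\]
For $s\in[\frac12,1]$ this is true by \eqref{eq:doubling}. The definition of $\cT$ now gives $\cT(sr,1)\le C\ep s^{1/2}+C\ep^{1+\frac1{8N}}$ for all $s\in[\omega,1]$, and both claims follow.
\end{proof}

\begin{lem}\label{lem:reg}
There is a constant $L$ with the following property. Let $\ep$ be small, and if $N\ge5$ let $A\le\ep^{-\frac1{120N}}$. If $r_0\le r_*$ and
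\[
[u(t_0)]_s\le\ep\qquad\mbox{for all }s\in[\ep^Lr_0,r_0],
\]
then $\|u(t_0)\|_\infty+\|\nabla v(t_0)\|_\infty^2\le(\ep^Lr_0)^{-2}$.
\end{lem}

\begin{proof}
We shall impose finitely many lower bounds on $L$. In the first two steps $t_1=t_0$.

\emph{Step 1: smallness before $t_0$.} Let $\bar b_j$ be the supremum of $b$ over $[\ep^{L-L_1}r_0,\ep^{jL_1}r_0]$. Then $\bar b_0\le\ep^{-K}$, and Lemma \ref{lem:back} gives $\bar b_{j+1}\le\ep^{1/2}(1+\bar b_j)$. So $\bar b_n\le3\ep^{1/2}$ for a fixed integer $n\ge2K+1$. Put $r_1:=\ep^{L_2}r_0$ with $L_2:=nL_1+(4N+12)K+2$, and let $L\ge L_1+L_2$. The first term of $\cT(r_1,1)$ and the contribution of the scales $S>\ep^{nL_1}r_0$ are both at most $\ep$. Hence $\cT(r_1,1)\le\ep_1:=\ep^{1/3}$.

\emph{Step 2: smallness relative to $A$.} We claim that there are $\bar\ep\le\ep^{1/3}$ and $\bar r\in[\ep^{L-1}r_0,r_0]$ with
\begin{equation}\label{eq:bar}
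\cT(\bar r,1)\le\bar\ep,\qquad A\le\bar\ep^{\,-\frac1{40N}}.
\end{equation}
For $N\ge5$ we take $\bar\ep=\ep_1$ and $\bar r=r_1$. For $N\le4$ let $\ep_{j+1}:=\ep_j^{1+1/(17N^2)}$ and $r_{j+1}:=\ep_j^{1/(8N^2)}r_j$. After a number of steps depending only on $N$ and $K$ we have $\ep_j\le\ep^{40NK}$. If $L$ is large, the hypothesis of the lemma guarantees condition (a) of Lemma \ref{lem:decay} in all of these steps. We apply that lemma with $(\ep_j,6K)$ in place of $(\ep,K)$ and obtain $\cT(r_j,1)\le\ep_j$ by induction. This proves \eqref{eq:bar}.

\emph{Step 3: all smaller scales.} Let $t_1\in[t_0-\bar r^2/4,t_0]$. For $\bar r/2\le S\le r_*/2$, the quantity $b(S)$ formed at $t_1$ is at most $2^{N-2}$ times $b(2S)$ formed at $t_0$. The scales $S\ge r_*/2$ contribute at most $H^2\bar r^{1/2}\le\bar\ep$ to $\cT(\bar r/2,1)$. Thus at $t_1$ we have $\cT(\bar r/2,1)\le C\bar\ep\le\bar\ep^{1/2}$. By \eqref{eq:bar}, Lemma \ref{lem:decay}(b), again with $6K$ in place of $K$, can be iterated indefinitely from the value $\bar\ep^{1/2}$. Therefore
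\begin{equation}\label{eq:allscales}
\cT(s,1)\le C\ep^{1/6}\qquad\mbox{for all }s\le\bar r/2\mbox{ and all }t_1\in[t_0-\bar r^2/4,t_0].
\end{equation}

\emph{Step 4: the pointwise bound.} We use a doubling argument as in \cite{PQS}. Let $t_1$ maximize
\[
(t-t_0+\bar r^2/4)\|u(t)\|_\infty\qquad\mbox{over }[t_0-\bar r^2/4,t_0],
\]
and suppose that the maximum exceeds $2$. Then $s:=\|u(t_1)\|_\infty^{-1/2}\le\bar r/2$, and $u\le2s^{-2}$ on $[t_1-s^2,t_1]$. After rescaling at $(x_0,t_1,s)$ we have $\|u(0)\|_\infty=1$ and $u\le2$ on $[-1,0]$. So $|\nabla V|\le C$, and $|\nabla h|\le C$ on $[-\frac12,0]$ by Lemma \ref{lem:h} and \eqref{eq:allscales}. For $\sigma\in(0,\frac12)$, Duhamel's formula and \eqref{eq:kernel} give
\[
1\le\|P_\sigma u(-\sigma)\|_\infty+C\sigma^{1/2}\le C\sigma^{-N/2}\ep^{1/6}+C\sigma^{1/2}.
\]
This is impossible if first $\sigma$ and then $\ep$ is small.

Hence $u\le16\bar r^{-2}$ on $[t_0-\bar r^2/16,t_0]$. Rescaling at $(x_0,t_0,\bar r/4)$ and estimating $\nabla V$ and $\nabla h$ as before, we also get $\|\nabla v(t_0)\|_\infty\le C/\bar r$. Since $\bar r\ge\ep^{L-1}r_0$, the lemma follows.
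\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $t_0=t$, $K:=\max\{1,\frac N{2\eta}\}$ and
\begin{equation}\label{eq:eps}
\ep:=\ep_0A^{-2\kappa_N/N}H^{-2\eta/N}
\end{equation}
with a small constant $\ep_0$. Then $H\le\ep^{-K}$, and $\ep$ is admissible in Lemma \ref{lem:reg}. Since $2\le A\le H$, we also have $\ep^{-1}\le H^C$.

Put $r_0:=\ep^{2K+1}\lambda^{-1/2}\le r_*$. For large $\ell$ we have $H^\ell\lambda\ge(\ep^Lr_0)^{-2}$. So if $\|u(t)\|_\infty>H^\ell\lambda$, Lemma \ref{lem:reg} provides $s\in[\ep^Lr_0,r_0]$ and $x\in\overline\Om$ with
\[
\int_{B_s(x)}u(t)>\ep s^{N-2}.
\]
Let $\lambda_-:=c_N\ep s^{-2}$ and $\lambda_+:=\ep^{-K'}s^{-2}$. If $c_N$ is small, the set $\{u\le\lambda_-\}$ contributes at most $\frac\ep4s^{N-2}$ to this integral. The set $\{u>\lambda_+\}$ contributes at most $\lambda_+^{1-p}H^ps^{N-2p}$, which is at most $\frac\ep4s^{N-2}$ if the constant $K'$ is large. Therefore
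\[
\int_{\{\lambda_-<u(t)\le\lambda_+\}}u^{N/2}(t)\ge\lambda_-^{\frac N2-1}\cdot\frac\ep2s^{N-2}\ge c\ep^{N/2}.
\]
We have $\lambda_-\ge c_N\ep^{-4K-1}\lambda\ge\lambda$, and $\lambda_+\le H^\ell\lambda$ after enlarging $\ell$. This proves \eqref{eq:gap}.

Now apply \eqref{eq:gap} with $\eta/2$ in place of $\eta$ and with $\lambda=H^{j\ell}$, $j=0,1,\dots$. The sets of integration are disjoint. Hence the number of $j$ with $H^{(j+1)\ell}<\|u(t)\|_\infty$ is at most $CA^{\kappa_N}H^{\eta/2}\io u^{N/2}(t)$. As $\ln H\le CH^{\eta/2}$, we obtain \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
We take $p=\frac N2$ and $\eta>0$ with $\theta/\theta_N+\eta<1$. Note that \eqref{eq:hyp} bounds $\io u_0$. Let $y(t):=\ln(e+\|u(t)\|_\infty)$. Given $T'<\Tm$, let $t_0$ maximize $\min\{t,1\}y(t)$ over $[0,T']$, and suppose that the maximum is at least $1$. With $y_0:=y(t_0)$ we then have $1/t_0\le y_0$, and $y\le2y_0$ on $[t_0/2,t_0]$. By \eqref{eq:hyp},
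\[
\io u^{N/2}(t)\le M(2y_0)^\theta\qquad\mbox{for all }t\in[t_0/2,t_0].
\]
Consequently $A(t_0)\le Cy_0^{2\theta/N}$ and $H(t_0)\le Cy_0$. Now \eqref{eq:log} gives $y_0\le Cy_0^{\theta/\theta_N+\eta}$, so that $y_0\le C$.

Thus $\min\{t,1\}y(t)\le C$ on $(0,\Tm)$, where $C$ depends only on the quantities named in the theorem. Since $u$ is continuous up to $t=0$, it is bounded, and Lemma \ref{lem:local} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orlicz}]
For $t\ge\min\{1,\Tm/2\}$ we have $H(t)\le H_0$ with a constant $H_0$. Take $\ell$ from Theorem \ref{thm:gap} with $\eta=1$, and put $\lambda_j:=H_0^{j\ell}$. If $\|u(t)\|_\infty>\lambda_n$, then \eqref{eq:gap} yields
\[
M\ge\sum_{j=0}^{n-1}g(\lambda_{j+1})\int_{\{\lambda_j<u(t)\le\lambda_{j+1}\}}u^{N/2}(t)\ge\frac{cH_0^{-\kappa_N-1}}{\ell\ln H_0}\int_{\lambda_1}^{\lambda_{n+1}}g(s)\frac{ds}s.
\]
This bounds $n$. Hence $u$ is bounded and $\Tm=\infty$. For $t\ge1$ the constant $H_0$ depends only on $\Om$, $p$, $M$ and a bound for $\io v_0$.
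\end{proof}

\section{Blow up behavior}\label{sec:blowup}
Lemma \ref{lem:reg} controls both components at time $t_0$, and so it bounds the remaining life span from below.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Fix $t_0\in(0,T)$ and $\eta>0$, and choose $K$ and $\ep$ as in \eqref{eq:eps}. Let $\Lambda:=e+\|u(t_0)\|_\infty$ and $r_0:=\ep^{2K+1}\Lambda^{-1/2}$. Then $[u(t_0)]_s\le C\Lambda s^2\le\ep$ for all $s\le r_0$. By Lemma \ref{lem:reg}, $\|u(t_0)\|_\infty+\|\nabla v(t_0)\|_\infty^2\le\rho^{-2}$ with $\rho:=\ep^Lr_0$.

As long as $u\le2\rho^{-2}$ on $[t_0,t]$ and $t\le t_0+\rho^2$, Duhamel's formula and \eqref{eq:kernel} give first $\|\nabla v\|_\infty\le C\rho^{-1}$ on $[t_0,t]$ and then
\[
\|u(t)\|_\infty\le\rho^{-2}+C\rho^{-3}\sqrt{t-t_0}.
\]
Since $u$ is unbounded near $T$, it follows that $T-t_0\ge c\rho^2\ge cH^{-C}\Lambda^{-1}$. Combining this with \eqref{eq:log}, we obtain
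\begin{equation}\label{eq:rate}
\ln\frac1{T-t}\le CA(t)^{\kappa_N}H(t)^\eta\Big(1+\io u^{N/2}(t)\Big)\qquad\mbox{for all }t\in(0,T).
\end{equation}
If $u$ is bounded in $\cM^p$, then $A(t)$ and $H(t)$ are bounded for $t\ge T/2$, and the second claim follows.

For the first claim take $p=\frac N2$ and suppose that $\io u^{N/2}(t)\le C|\ln(T-t)|^\theta$ for $t$ near $T$. Then $A(t)\le H(t)\le C|\ln(T-t)|^{2\theta/N}$ for $t$ near $T$. So \eqref{eq:rate} gives $|\ln(T-t)|\le C|\ln(T-t)|^{\theta/\theta_N+\eta}$, which is impossible for small $\eta$.
\end{proof}

\appendix
\section{Appendix}
We construct the steady states of Proposition \ref{prop:steady} by shooting.

\begin{proof}[Proof of Proposition \ref{prop:steady}]
Let $\Om$ have radius $R_0$. For $\mu\ge1$ and $\gamma>2$ let $y=y(r)$ solve
\[
-y''-\frac{N-1}ry'=F(y):=\mu(e^y-1)-y,\qquad y(0)=\gamma,\quad y'(0)=0.
\]
The quantity $\frac12y'^2+\int_0^yF$ is nonincreasing. Hence $y'^2-y^2$ is bounded above, and $y$ exists for all $r>0$.

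Suppose that $y'\le0$ on $[0,R_0]$. Where $y\ge2$ we have $F(y)\ge\frac\mu2e^y$, hence $-y'\ge\frac{\mu r}{2N}e^y$, that is, $(e^{-y})'\ge\frac{\mu r}{2N}$. Therefore
\begin{equation}\label{eq:steady}
\mu e^{y(r)}\le4Nr^{-2}+e^2\mu\qquad\mbox{on }(0,R_0].
\end{equation}

We claim that for a large $\mu_0$, independent of $\gamma$, the choice $\mu=\mu_0$ is incompatible with $y'\le0$ on $[0,R_0]$. Since $F(y)\ge(\mu-1)y$ for $y\ge0$, comparison with the first Dirichlet eigenvalue of a ball shows that $y$ has a first zero $r_0\le C\mu^{-1/2}<R_0/2$. By \eqref{eq:steady}, $0<-r_0^{N-1}y'(r_0)\le Cr_0^{N-2}$. Beyond $r_0$, as long as $F(y)\le0$, the function $-r^{N-1}y'$ is nonincreasing, and so $y\ge-C_1$ with $C_1=C_1(N)$. For large $\mu$ we have $F(y)\le c\mu y\le0$ on $[-C_1-1,0]$. Thus $-C_1\le y<0$ on all of $(r_0,R_0]$, and $-\Delta(-y)\ge c\mu(-y)$ there. This is impossible once $c\mu$ exceeds the first Dirichlet eigenvalue of the annulus $\{R_0/2<|x|<R_0\}$.

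Fix $\gamma$, and let $\mathcal S$ be the set of $\mu\in[1,\mu_0]$ for which $y'$ is positive somewhere in $(0,R_0]$. This set is relatively open and contains $\mu_0$. It does not contain $1$, because $F\ge0$ for $\mu=1$. For $\mu=\inf\mathcal S$ we therefore have $y'\le0$ on $[0,R_0]$. Moreover $y'$ has a zero in $(0,R_0]$; otherwise, as $y''(0)<0$, we would have $y'<0$ on $(0,R_0]$ for all nearby $\mu$. At an interior zero we would have $y''=0$ and hence $F(y)=0$, so that $y$ would be constant. Consequently $y'(R_0)=0$.

Put $u:=\mu e^y$ and $v:=y+\mu$. Then $\nabla u=u\nabla v$, $-\Delta v+v=u$ and $\pa_\nu v=0$. So $(u,v)$ is a positive steady state with $\io v=\io u$ and $u(0)\ge e^\gamma$. By \eqref{eq:steady}, $u\le(4N+e^2\mu_0R_0^2)|x|^{-2}$. It remains to let $\gamma\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BMT} T. Barker, H. Miura, J. Takahashi, Critical norm blow-up rates for the energy supercritical nonlinear heat equation, arXiv:2412.09876.
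\bibitem{BP} T. Barker, C. Prange, Mild criticality breaking for the Navier-Stokes equations, arXiv:2012.09776.
\bibitem{BBTW} N. Bellomo, A. Bellouquid, Y. Tao, M. Winkler, Toward a mathematical theory of Keller-Segel models of pattern formation in biological tissues, Math. Models Methods Appl. Sci. 25 (2015), 1663--1763.
\bibitem{BCF} D. Bonheure, J.-B. Casteras, J. F\"oldes, Singular radial solutions for the Keller-Segel equation in high dimension, arXiv:1808.06990.
\bibitem{Cao} X. Cao, An interpolation inequality and its application in the Keller-Segel model, arXiv preprint, July 2017.
\bibitem{EI} S. D. Eidel'man, S. D. Ivasi\v sen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, Trans. Moscow Math. Soc. 23 (1970), 179--242.
\bibitem{HW} F. Heihoff, M. Winkler, Refined temporal asymptotics near blow-up points in the planar Keller-Segel system, arXiv:2604.13300.
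\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, A blow-up mechanism for a chemotaxis model, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24 (1997), 633--683.
\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.
\bibitem{MT} H. Miura, J. Takahashi, Blow-up of the critical norm for a supercritical semilinear heat equation, arXiv:2206.10790.
\bibitem{Mora} X. Mora, Semilinear parabolic problems define semiflows on $C^k$ spaces, Trans. Amer. Math. Soc. 278 (1983), 21--55.
\bibitem{Mor} C. S. Morawetz, Time decay for the nonlinear Klein-Gordon equation, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.
\bibitem{NSS} T. Nagai, T. Senba, T. Suzuki, Chemotactic collapse in a parabolic system of mathematical biology, Hiroshima Math. J. 30 (2000), 463--497.
\bibitem{NSY} T. Nagai, T. Senba, K. Yoshida, Application of the Trudinger-Moser inequality to a parabolic system of chemotaxis, Funkcial. Ekvac. 40 (1997), 411--433.
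\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.
\bibitem{SW} Ph. Souplet, M. Winkler, Blow-up profiles for the parabolic-elliptic Keller-Segel system in dimensions $n\ge3$, Comm. Math. Phys. 367 (2019), 665--681.
\bibitem{Tao} T. Tao, Quantitative bounds for critically bounded solutions to the Navier-Stokes equations, Proc. Sympos. Pure Math. 104 (2021), 149--193.
\bibitem{W10} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller-Segel model, J. Differential Equations 248 (2010), 2889--2905.
\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system, J. Math. Pures Appl. 100 (2013), 748--767.
\end{thebibliography}

\end{document}
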